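# A short proof that (κ,μ)-spaces carry η-Einstein Sasakian or paraSasakian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti-Montano, Carriazo and Martín-Molina proved that a non-Sasakian contact metric $(\kappa,\mu)$-space with Boeckx invariant different from $\pm1$ carries a canonical $\eta$-Einstein Sasakian or paraSasakian metric, and they computed its connection and curvature. We give one short proof for both cases. The new structure tensor is read off from the torsion of a connection, and the curvature from the first Bianchi identity of that connection. The formula for the full curvature of the original metric is not needed. We also correct a constant in the paraSasakian Ricci tensor.

## 1. The theorem

Let $(M^{2n+1},\varphi,\xi,\eta,g)$ be a contact metric manifold with Levi-Civita connection $\nabla$. We follow the conventions of [2]. In particular, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Write
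$$H=\ker\eta,\qquad \pi=I-\eta\otimes\xi=-\varphi^2,\qquad \omega=d\eta=g(\cdot,\varphi\,\cdot),\qquad h=\tfrac12\mathcal L_\xi\varphi .$$
On every contact metric manifold $h$ is symmetric, $h\xi=0$, $h\varphi=-\varphi h$, and
$$\nabla\xi=-B,\qquad\text{where } B=\varphi+\varphi h$$
[2, Lemma 6.2]. Thus $\varphi$ and $\varphi h$ are the skew and symmetric parts of $B$.

The manifold is a *$(\kappa,\mu)$-space* if, for constants $\kappa$ and $\mu$,
$$R(X,Y)\xi=(\kappa+\mu h)\big(\eta(Y)X-\eta(X)Y\big).\tag{1}$$
Such a space is non-Sasakian exactly when $\kappa<1$ [3], which we assume throughout. Put
$$\lambda=\sqrt{1-\kappa},\qquad m=1-\frac\mu2,\qquad I_M=\frac m\lambda,\qquad \alpha=4(m^2-\lambda^2).$$
The number $I_M$ is the Boeckx invariant [5]. For $I_M\ne\pm1$ set
$$\sigma=\operatorname{sign}\alpha,\qquad c=\begin{cases}\ \ \frac12\sqrt{|\alpha|}&\text{if } I_M>-1,\\ -\frac12\sqrt{|\alpha|}&\text{if } I_M<-1.\end{cases}$$
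Then $m^2-\lambda^2=\sigma c^2$, and $\sigma=1$ exactly when $|I_M|>1$. Define
$$J=\frac1c\,\varphi(m+h),\qquad G=-\sigma\,\omega(\cdot,J\,\cdot)+\eta\otimes\eta .$$
To state the curvature we use the endomorphisms
$$(X\wedge Y)Z=G(Y,Z)X-G(X,Z)Y,\qquad Q(X,Y)=\sigma\,\pi X\wedge\pi Y+JX\wedge JY.$$

**Theorem.** *Let $M$ be a non-Sasakian $(\kappa,\mu)$-space with $I_M\neq\pm1$.*

**(a)** *The structure $(J,\xi,\eta,G)$ is Sasakian if $|I_M|>1$ and paraSasakian if $|I_M|<1$. Moreover,*
$$J=\frac{1}{2c(1-\kappa)}\,(\mathcal L_\xi h)\circ h.$$

**(b)** *The Levi-Civita connection of $G$ is*
$$\hat\nabla_XY=\nabla_XY+\eta(Y)(B-J)X+\eta(X)(B-J)Y-g(X,\varphi hY)\xi,$$
*where $B-J=(1-\frac mc)\varphi+(1-\frac1c)\varphi h$.*

**(c)** *Its curvature is*
$$\hat R(X,Y)=\sigma\,X\wedge Y+(c-1)\big(Q(X,Y)+2\omega(X,Y)J\big)+\frac{c}{\lambda^2}\,Q(hX,hY).$$

**(d)** *Its Ricci tensor is*
$$\widehat{\mathrm{Ric}}=\sigma\big((2nc-2)\,G+(2n+2-2nc)\,\eta\otimes\eta\big).$$
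*So $G$ is always $\eta$-Einstein, and it is Einstein exactly when $c=1+\frac1n$.*

This combines Theorems 3.1 and 3.4 of [7], where $(J,G)$ is called $(\bar\phi,\bar g)$ if $\sigma=1$ and $(\tilde\phi,\tilde g)$ if $\sigma=-1$. Expanding $\pi=I-\eta\otimes\xi$ in (c) gives the two curvature formulas of [7] term by term. The only difference is in (d) for $\sigma=-1$, where the formula printed in [7] has an incorrect constant (see §5).

## 2. Previous work and what is new

For $|I_M|>1$, a compatible Sasakian structure was constructed by Cappelletti Montano [6] and by Cappelletti Montano and Di Terlizzi [9]. The full theorem is due to Cappelletti-Montano, Carriazo and Martín-Molina [7].

Their proof starts from the formulas of Blair, Koufogiorgos and Papantoniou [3] for $h^2$, $\nabla\varphi$ and $\nabla h$. It proves normality in the Sasakian case by reducing an eighteen-term expression, and in the paraSasakian case by a separate criterion on foliations. It then finds $\hat\nabla$ from Koszul's formula, computes $\hat R-R$, and substitutes Boeckx's explicit formula for $R$ [4, 5]. Two of these steps are long computations that are not written out.

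Later, Loiudice and Lotta [11] identified the space of Reeb orbits, for complete simply connected $M$, as a complex or para-complex symmetric space. Their computation of its curvature also uses Boeckx's formula, together with homogeneity and CR symmetry. Alape, Bhattacharya and Kulkarni [1] recovered the canonical structures in the compact regular case and studied their uniqueness. I know of no proof of the whole theorem other than that of [7].

The proof below is simpler in three ways.

- One argument covers both signs $\sigma$ and all $n\geq 1$.
- Normality and the Levi-Civita connection each follow in a few lines from one torsion formula, (6).
- The curvature is derived directly from the two components of one Bianchi identity. No formula for $R$ beyond (1) is used, and neither is homogeneity or classification.

The auxiliary connection is not new. It underlies Boeckx's proof of local homogeneity [4], and it is the bi-Legendrian connection studied in [8] and used in [7, §4] for a converse result. Combining parallel tensors with the Bianchi identity is a classical device of holonomy theory. The contribution here is the short derivation of the whole theorem by these means, and the corrected constant.

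## 3. Proof of the theorem

We use only the following facts about $(\kappa,\mu)$-spaces. For all $X$ and all $Y\in H$,
$$h^2=\lambda^2\pi,\qquad \pi(\nabla_X\varphi)Y=0,\qquad \pi(\nabla_Xh)Y=-\mu\,\eta(X)\varphi hY.\tag{2}$$
They are contained in the formulas of [3] from which [7] also starts. For completeness, §4 derives them from (1).

By (2), $H=H_+\oplus H_-$, where $h=\pm\lambda$ on $H_\pm$. Since $\varphi$ interchanges $H_+$ and $H_-$, both have rank $n$.

We also use the standard *braid lemma*: a trilinear form $t$ that is symmetric in its first two arguments and skew in its last two is zero. Indeed $t(x,y,z)=-t(y,z,x)$, and applying this three times gives $t=-t$.

### Step 1. Linear algebra

The tensor $J$ kills $\xi$, anticommutes with $h$, and interchanges $H_+$ and $H_-$. Also
$$J^2=c^{-2}\varphi^2(m-h)(m+h)=-\sigma\pi.\tag{3}$$

On $H$ we have $G=\frac\sigma c\,g(\cdot,(m+h)\,\cdot)$. So $G$ is symmetric, the splitting $H_+\oplus H_-\oplus\mathbb R\xi$ is $G$-orthogonal, and $G=\frac{\sigma}{c}(m\pm\lambda)\,g$ on $H_\pm$. These two factors are both positive if $\sigma=1$ and have opposite signs if $\sigma=-1$. Thus $G$ is Riemannian in the first case and has signature $(n+1,n)$ in the second.

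From (3),
$$G(\cdot,\xi)=\eta,\qquad G(X,JY)=\omega(X,Y),\qquad G(JX,JY)=\sigma\,G(\pi X,\pi Y).\tag{4}$$
In particular, $J$ is $G$-skew. Hence $(J,\xi,\eta,G)$ is a contact metric structure if $\sigma=1$ and a paracontact metric structure if $\sigma=-1$.

### Step 2. A connection making all these tensors parallel

Define
$$D_XY=\nabla_XY+\eta(Y)BX-g(BX,Y)\xi+\tfrac\mu2\,\eta(X)\varphi Y.\tag{5}$$
Then $D\xi=0$, and $Dg=0$ because $D_X-\nabla_X$ is $g$-skew. For a section $Y$ of $H$, formula (5) reads $D_XY=\pi\nabla_XY+\frac\mu2\eta(X)\varphi Y$. Since $\varphi h-h\varphi=2\varphi h$, the identities (2) give $D\varphi=Dh=0$. So $\eta$, $\omega$, $J$, $G$ and $H_\pm$ are all $D$-parallel.

Antisymmetrize (5) and use $B-\frac\mu2\varphi=cJ$. The torsion of $D$ is
$$T(X,Y)=2\omega(X,Y)\xi+c\big(\eta(Y)JX-\eta(X)JY\big).\tag{6}$$

### Step 3. Proof of (a) and (b)

Since $DJ=0$, the Nijenhuis tensor of $J$ is
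$$[J,J](X,Y)=-T(JX,JY)+J\big(T(JX,Y)+T(X,JY)-JT(X,Y)\big).$$
By (6), the expression in large parentheses has no $H$-component, so $J$ kills it. Also $T(JX,JY)=2\sigma\omega(X,Y)\xi$. Therefore
$$[J,J]+2\sigma\,d\eta\otimes\xi=0.$$
This is the normality condition defining Sasakian ($\sigma=1$) and paraSasakian ($\sigma=-1$) structures.

Next, (6) gives $[\xi,Y]=D_\xi Y+cJY$. Hence $\mathcal L_\xi h=c(Jh-hJ)=2cJh$, and so $(\mathcal L_\xi h)h=2c\lambda^2J$. This proves (a).

Now put
$$S_X=\xi\wedge JX+(c-1)\eta(X)J,$$
that is,
$$S_XY=-\omega(X,Y)\xi-\eta(Y)JX+(c-1)\eta(X)JY.\tag{7}$$
Each $S_X$ is $G$-skew, and $S_XY-S_YX=-T(X,Y)$. So $D+S$ preserves $G$ and has no torsion, which means
$$\hat\nabla=D+S.$$
Adding (5) and (7) gives (b), because $\frac\mu2\varphi+cJ=B$ and $g(BX,Y)+\omega(X,Y)=g(X,\varphi hY)$.

### Step 4. The curvature of $D$

Let $K$ be the curvature of $D$. Each $K(X,Y)$ is $G$-skew, kills $\xi$, preserves $H_\pm$, and commutes with $J$. The first Bianchi identity [10, Ch. III, Theorem 5.3] states that
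$$\mathfrak S\,K(X,Y)Z=\mathfrak S\,\big(T(T(X,Y),Z)+(D_XT)(Y,Z)\big),$$
where $\mathfrak S$ is the cyclic sum. By (6) we have $DT=0$, and for $X,Y,Z\in H$ the right side is $-2c\,\mathfrak S\,\omega(X,Y)JZ$.

Take $X,Y\in H_\pm$ and $Z\in H_\mp$. Then $\omega(X,Y)=0$, so the right side equals $2c(JX\wedge JY)Z$, which lies in $H_\mp$. The $H_\pm$-component and the $H_\mp$-component of the identity are therefore
$$K(X,Z)Y=K(Y,Z)X,\qquad K(X,Y)Z=2c\,(JX\wedge JY)Z.\tag{8}$$

Fix $Z$. By the first equation, the braid lemma applies to the form $(X,Y,W)\mapsto G(K(X,Z)Y,W)$ on $H_\pm$. So $K(X,Z)$ vanishes on $H_\pm$. It commutes with $J$, hence $K(X,Z)=0$.

Since $(X\wedge Y)Z=0$, the second equation says that $K(X,Y)=2c\,Q(X,Y)$ on $H_\mp$. The operator $Q(X,Y)$ also kills $\xi$ and commutes with $J$, because (3) and (4) give
$$(JX\wedge JY)J=\sigma J(X\wedge Y),\qquad J(JX\wedge JY)=\sigma(X\wedge Y)J.$$
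Hence $K(X,Y)=2c\,Q(X,Y)$ on all of $TM$.

Since $h=\pm\lambda$ on $H_\pm$, the two conclusions combine to
$$K(X,Y)=c\,Q(X,Y)+\frac c{\lambda^2}\,Q(hX,hY)\qquad\text{for all }X,Y\in H.\tag{9}$$

### Step 5. Proof of (c)

Since $\hat\nabla=D+S$ and $DS=0$,
$$\hat R(X,Y)=K(X,Y)+[S_X,S_Y]+S_{T(X,Y)}.$$
For $X,Y\in H$ the last two terms are
$$[\xi\wedge JX,\ \xi\wedge JY]=-JX\wedge JY=\sigma X\wedge Y-Q(X,Y)$$
and
$$2\omega(X,Y)S_\xi=2(c-1)\omega(X,Y)J.$$
Together with (9), this proves (c) for $X,Y\in H$.

It remains to treat $Y=\xi$, where (c) asserts that $\hat R(X,\xi)=\sigma X\wedge\xi$. From (7), for arbitrary $U$ and $V$,
$$\hat\nabla_U\xi=-JU,\qquad (\hat\nabla_UJ)V=S_UJV-JS_UV=\sigma\big(G(U,V)\xi-\eta(V)U\big).$$
Therefore
$$\hat R(U,V)\xi=(\hat\nabla_VJ)U-(\hat\nabla_UJ)V=\sigma(U\wedge V)\xi.$$
The assertion follows by the pair symmetry of the Riemann tensor.

### Step 6. Proof of (d)

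We take the trace of $X\mapsto\hat R(X,Y)Z$. For any endomorphism $L$,
$$\operatorname{tr}\big(X\mapsto(LX\wedge LY)Z\big)=(\operatorname{tr}L)\,G(LY,Z)-G(L^2Y,Z).$$
The tensors $J$, $h$ and $Jh$ are traceless, with squares $-\sigma\pi$, $\lambda^2\pi$ and $\sigma\lambda^2\pi$. The trace of $X\mapsto\omega(X,Y)JZ$ is $\omega(JZ,Y)$. Writing $G_H=G-\eta\otimes\eta$, we obtain the following contributions.

| Term | $X\wedge Y$ | $Q(X,Y)$ | $2\omega(X,Y)J$ | $Q(hX,hY)$ |
|---|---|---|---|---|
| Trace | $2nG$ | $2n\sigma G_H$ | $2\sigma G_H$ | $-2\sigma\lambda^2G_H$ |

Hence
$$\sigma\,\widehat{\mathrm{Ric}}=2nG+\big((c-1)(2n+2)-2c\big)G_H=2nG+2(nc-n-1)G_H .$$
This is (d), and the theorem is proved. ∎

## 4. Proof of the identities (2)

These identities are due to [3]. We prove them here so that the theorem rests only on the definition (1) and textbook facts. From $\nabla\xi=-B$ we have
$$R(X,Y)\xi=(\nabla_YB)X-(\nabla_XB)Y.\tag{10}$$

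**The Reeb direction.** Since $\nabla_\xi\xi=0$, the operator $\nabla_\xi$ preserves $H$. Take $X=\xi$ and $Y\in H$ in (1) and (10). Using $(\nabla_YB)\xi=B^2Y=(h^2-1)Y$, we get
$$\nabla_\xi\varphi+\nabla_\xi(\varphi h)=(h^2-1+\kappa)+\mu h\qquad\text{on }H.$$
The first term is skew and all the others are symmetric, so $\nabla_\xi\varphi=0$. It follows that $\nabla_\xi(\varphi h)$ anticommutes with $\varphi$, as does $h$, whereas $h^2-1+\kappa$ commutes with $\varphi$. Hence $h^2=1-\kappa$ and $\varphi\nabla_\xi h=\mu h$ on $H$. This proves the first identity of (2), and the other two for $X=\xi$.

**Directions in $H$.** The connection $\pi\nabla$ on $H$ is metric. For $X,Y\in H$ let $C(X,Y)=\pi(\nabla_XB)Y$, the derivative of $B|_H$ for this connection. It suffices to show that $C=0$. Then the skew and symmetric parts $\varphi$ and $\varphi h$ of $B|_H$ are parallel along $H$, and so is $h=-\varphi(\varphi h)$.

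By (1) and (10), $C$ is symmetric. Differentiating $B^2=-\kappa$ on $H$ and using this symmetry gives
$$C(X,BY)=-BC(X,Y)=C(BX,Y).\tag{11}$$

On $H$ we have $|BY|=|(1+h)Y|\le(1+\lambda)|Y|$, with equality on $H_+$. Take $Y\in H_+$ and extend it by $\pi\nabla$-parallel transport along a curve tangent to $X\in H$. Then $|BY|^2$ has a maximum at the given point, so $g(C(X,Y),BY)=0$. Thus $g(C(X,Y),BZ)$ is skew in $Y,Z\in H_+$, for every $X\in H$.

The braid lemma now applies on $H_+$ to each of the two forms
$$g(C(X,Y),BZ)\qquad\text{and}\qquad g(C(BX,Y),BZ)=-g(BC(X,Y),BZ),$$
so both vanish. Since $B$ maps $H_+$ isomorphically onto $H_-$, the first gives $C(X,Y)\in H_+$ for $X,Y\in H_+$. Taking $Z=C(X,Y)$ in the second then gives $C(X,Y)=0$. Finally $H=H_+\oplus BH_+$, so (11) gives $C=0$ on all of $H$. ∎

## 5. The paraSasakian constant and Einstein metrics

For $|I_M|<1$, part (d) reads
$$\widehat{\mathrm{Ric}}=(2-n\sqrt{-\alpha})\,G+(n\sqrt{-\alpha}-2n-2)\,\eta\otimes\eta.\tag{12}$$
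Theorem 3.4(ii) of the arXiv version of [7] has $3$ and $-2n-3$ in place of $2$ and $-2n-2$. Its curvature formula agrees with (c), so the discrepancy arises only in taking the trace.

The following example confirms (12) independently. On $SL(2,\mathbb R)$ take a left-invariant $g$-orthonormal frame $\xi$, $e$, $f=\varphi e$ with
$$[e,f]=2\xi,\qquad[\xi,e]=2f,\qquad[\xi,f]=2e.$$
This is a contact metric structure with $he=2e$ and
$$R(e,\xi)\xi=e,\qquad R(f,\xi)\xi=-7f,\qquad R(e,f)\xi=0.$$
So $(\kappa,\mu)=(-3,2)$, $n=1$ and $\alpha=-16$. In the frame $(\xi,e,f)$ we have $G=\operatorname{diag}(1,-1,1)$, which is $\frac18$ of the Killing form. The Ricci tensor of a bi-invariant metric is $-\frac14$ of the Killing form, so $\widehat{\mathrm{Ric}}=-2G$. This agrees with (12), whereas the printed formula would give $-G-\eta\otimes\eta$.

With the corrected constant, the exceptional value $\alpha=-1/n^2$ excluded in [7, Corollary 3.10] need not be excluded.

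**Corollary.** *A non-Sasakian $(\kappa,\mu)$-space carries a Sasaki–Einstein structure if $I_M>1$, and a paraSasaki–Einstein structure if $|I_M|<1$. In both cases the contact form is a positive constant multiple of $\eta$.*

*Proof.* For $a>0$, the deformed structure $(\varphi,\ \xi/a,\ a\eta,\ ag+a(a-1)\eta\otimes\eta)$ is a $(\kappa',\mu')$-structure with $\kappa'=(\kappa+a^2-1)/a^2$ and $\mu'=(\mu+2a-2)/a$ [3]. So the deformation divides $m$, $\lambda$ and $c$ by $a$. In both cases $c>0$, and we may take $a=nc/(n+1)$ and apply (d). ∎

Finally, the unit tangent bundle of an $(n+1)$-dimensional space form of curvature $k\ne0,1$ has $\kappa=k(2-k)$ and $\mu=-2k$ [3]. Hence $\alpha=16k$ and $c=2\sqrt{|k|}$. Its canonical metric is Sasakian for $k>0$ and paraSasakian for $k<0$. In both cases it is Einstein exactly when $|k|=\frac14\left(1+\frac1n\right)^2$.
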